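\documentclass[a4paper,reqno,oneside,11pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\dx}{\partial_x}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\les}{\lesssim}

\numberwithin{equation}{section}

\begin{document}

\title[The optimal range of exponents]{On the optimal range of exponents for $1D$ fourth order equations of gradient flow type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Wasserstein gradient flow of the Korteweg energy $\frac12\int\rho^\beta|\dx\rho|^2$ on the one-dimensional torus. Global weak solutions are known to exist for $\beta>-3$. We show that the optimal range is $\beta\geq-4$. For $-4\leq\beta\leq-5/4$, positive data generate unique global solutions, which are smooth. For every $\beta<-4$, an open set of smooth positive data admits no global weak solution, and Dirac masses form in finite time. The flow can nevertheless be continued for all times in the space of measures.
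\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result and state of the art}
Let $\T=\R/\mathbb{Z}$ and $\beta\in\R$. We study the Cauchy problem
\begin{equation}\label{eq:main}
\partial_t\rho+\dx\Big(\rho\,\dx\Big(\dx(\rho^{\beta}\dx\rho)-\frac{\beta}{2}\rho^{\beta-1}|\dx\rho|^2\Big)\Big)=0,\qquad \rho|_{t=0}=\rho^0,
\end{equation}
for a density $\rho\geq 0$ on $\T$. This is the Wasserstein gradient flow of the Korteweg energy
\begin{equation}\label{eq:E}
E(\rho)=\frac12\int\rho^\beta|\dx\rho|^2\,dx=\frac12\int\Big|\dx\frac{\rho^\alpha}{\alpha}\Big|^2dx,\qquad \alpha=\frac\beta2+1 .
\end{equation}
The family goes back to Denzler and McCann \cite{DM}. Since $\lambda\rho(\lambda^{\beta+1}t,x)$ is a solution whenever $\rho$ is, we always normalize the mass to one.

Georgiadis and Spirito \cite[Theorem 1.1]{GS} proved the following result. Let $\beta>-3$, let $\rho^0\geq0$ have finite energy with $\rho^0,(\rho^0)^{(\beta+3)/2}\in L^1(\T)$, and assume $\min\rho^0>0$ if $\beta\leq-2$. Then \eqref{eq:main} has a global non-negative weak solution. Their notion of solution is recalled in Definition \ref{def:ws}, and it makes sense for every $\beta$. Our main theorem determines the exponents for which global existence holds.

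\begin{thm}\label{teo:main}
Problem \eqref{eq:main} has a global weak solution for every strictly positive $\rho^0\in H^1(\T)$ if and only if $\beta\geq-4$. More precisely:
\begin{enumerate}
\item Let $-4\leq\beta\leq-5/4$. Every strictly positive $\rho^0\in H^1(\T)$ generates exactly one global weak solution. It is smooth and strictly positive on $(0,\infty)\times\T$.
\item Let $-4\leq\beta<-3$. For every probability measure $\rho^0$ there is a smooth, strictly positive solution on $(0,\infty)\times\T$ with $\rho(t)\weakto\rho^0$ as $t\to0$. If $\rho^0$ is an $L^1$ function of finite energy, bounded or not, one can also require $E(\rho(t))\leq E(\rho^0)$ and convergence in $L^1(\T)$.
\item Let $\beta<-4$ and $T>0$. There is a non-empty set $\mathcal U_T$ of smooth positive probability densities, open among these in the $H^1$ topology, such that for $\rho^0\in\mathcal U_T$ the smooth solution becomes unbounded before time $T$, and no weak solution on $(0,T)$ exists.
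\end{enumerate}
\end{thm}

For $\beta>-5/4$, the existence asserted in the first sentence is the result of \cite{GS}. Our second theorem identifies the obstruction for $\beta<-4$ and shows what replaces weak solutions. Measures of finite energy and measure solutions are defined in Section \ref{sec:ms}.

\begin{thm}\label{teo:measure}
Let $\beta<-3$.
\begin{enumerate}
\item Every probability measure of finite energy is the initial datum of a measure solution on $[0,\infty)$.
\item If $\beta<-4$, there is $m_0=m_0(\beta)>0$ with the following property. For $\rho^0\in\mathcal U_T$, every measure solution on $[0,T)$ has an atom of mass at least $m_0$ at each time in a set of positive Lebesgue measure.
\end{enumerate}
\end{thm}

In particular, for $\beta<-4$ global existence cannot be rescued by admitting unbounded integrable densities, as long as the energy-dissipation inequality is retained.

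The best known members of the family are the thin-film equation $(\beta=0)$ and the Quantum-Drift-Diffusion equation $(\beta=-1)$, whose weak solutions were constructed in \cite{BF} and in \cite{JP,JM08,GST}, respectively. Matthes, McCann and Savar\'e \cite{MMS} treated $\beta\in[-1,0]$ in any dimension $d$; see also \cite{LMZ}. They proposed $\alpha=\frac12-\frac1d$ as the natural lower limit, which for $d=1$ is the value $\beta=-3$ reached in \cite{GS}. By Theorem \ref{teo:main}, the threshold for existence on the torus is instead $\alpha=-1$.

Below $-3$, the closest earlier work is that of Carrillo and Slep\v{c}ev \cite{CS}. They discovered that $E$ is displacement convex for $\beta\in[-5,-4]$ and deduced that it has a unique gradient flow among probability measures on the circle. The extension of $E$ to measures and the use of Lagrangian variables go back to them, and in their range the existence of a measure-valued flow is not new. At the endpoint $\beta=-4$, the Lagrangian form of \eqref{eq:main} has the same singularity as the Cahn--Hilliard equation for which Schimperna and Paw\l ow \cite{SP} proved separation from the singular values. We are not aware of earlier global results for large data when $-4<\beta<-3$ or $\beta<-5$, nor of a proof that smooth solutions concentrate for all $\beta<-4$.

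We do not claim that the upper limit $-5/4$ for smoothness is optimal. In particular, we do not settle strict positivity for $\beta=-1$. We also leave open the uniqueness of measure solutions after blow-up.

\subsection{Strategy of the proof}
Equation \eqref{eq:main} can be written as $\partial_t\rho+\dx^2P=0$ for a stress $P$. When $\beta<-3$ the energy bounds $\rho$ from below but not from above. In the mass variable $m$, with $w=\rho^{(\beta+3)/2}$ and $n=-2/(\beta+3)$, one has
\[
-n\,w_{mm}=P\,w^{n-1},\qquad -\frac{dE}{dt}=S^2:=\int P_m^2\,dm .
\]
Hence a bound on $S$ keeps $w$ away from zero when $n\geq2$, that is, when $\beta\geq-4$. For $\beta=-4$ the quantity $S$ is non-increasing, and global regularity follows.

The main difficulty is the range $\sigma:=\beta+4\in(0,1)$, where $E$ is not displacement convex and the energy identity controls $S$ only in $L^2$ in time. Suppose that a solution blows up at time $T^*$. Let $L(t)=\int_t^{T^*}S$ be the remaining length of the trajectory and $e(t)=\int_t^{T^*}S^2$ the energy still to be dissipated. A differential inequality for $S$ gives $e\gtrsim L^{1-\sigma}$. In the opposite direction, Proposition \ref{prop:key} shows that the Lagrangian maps $X,\bar X$ of any two densities satisfy
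\begin{equation}\label{eq:keyintro}
E(\rho)-E(\bar\rho)\leq\frac{1}{1-\sigma}\,S(\rho)\,\|X-\bar X\|_{2}.
\end{equation}
A displacement convex energy would satisfy this with constant $1$. The constant in \eqref{eq:keyintro} yields exactly $e\les L^{1-\sigma}$, so the two rates coincide. To reach a contradiction we keep track of the sign of $P$. The loss in \eqref{eq:keyintro} comes only from $\{P>0\}$, whereas only $\{P<0\}$ can produce large densities.

For $\beta<-4$ the profile $|x|^{2/(\beta+2)}$, whose stress is a negative constant, is locally integrable. We put a Dirac mass on top of such a singularity and obtain a measure $\rho_*$ at which $E$ has finite slope. On the other hand, $S$ is very large at all nearby measures without atoms. A solution that starts near $\rho_*$ and forms no atom would therefore dissipate more energy than is available.

\subsection*{Notation}
Integrals without a domain are over $\T$, and $\|\cdot\|_p$ is the norm of $L^p(\T)$. The subscripts $t,x,m$ denote derivatives. We set $a_\pm=\max\{\pm a,0\}$ and read $\rho^a/a$ as $\ln\rho$ when $a=0$. The Wasserstein distances on $\T$ are $W_1\leq W_2$; both metrize the weak convergence $\weakto$ of probability measures. The constants $c,C>0$, and those implicit in $\les$, may always depend on $\beta$.

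\subsection*{Organization of the paper}
Section \ref{sec:ws} contains the basic estimates and the two notions of solution. Section \ref{sec:kort} collects the properties of $E$ that do not involve time. In Section \ref{sec:smooth} we prove that smooth solutions are global for $-4\leq\beta\leq-5/4$, and in Section \ref{sec:proof} we deduce Theorems \ref{teo:main} and \ref{teo:measure}.

\section{A priori estimates and weak solutions}\label{sec:ws}

For smooth $\rho>0$, equation \eqref{eq:main} reads
\begin{equation}\label{eq:P}
\rho_t+P_{xx}=0,\qquad P=\rho^{\beta+1}\rho_{xx}+\frac{\beta-1}{2}\rho^\beta\rho_x^2=\rho^{\frac{\beta+3}{2}}\big(\rho^{\frac{\beta-1}{2}}\rho_x\big)_x .
\end{equation}
This is the continuity equation with velocity $u=P_x/\rho$. We set $S(\rho)=(\int\rho u^2dx)^{1/2}$.

\subsection{Energy estimate}
Along a smooth positive solution we have, for $t<t'$,
\begin{equation}\label{eq:energy}
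\frac{d}{dt}E(\rho)=-S^2,\qquad W_1(\rho(t),\rho(t'))\leq\int_t^{t'}S\leq\sqrt{(t'-t)E(\rho(t))}.
\end{equation}
By the Cauchy--Schwarz inequality, both $\int\rho^{\beta/2}|\rho_x|$ and $\int\rho^{(\beta+1)/2}|\rho_x|$ are at most $\sqrt{2E}$. Since $\rho$ takes the value $1$, it follows that
\begin{equation}\label{eq:linf}
\|1/\rho\|_\infty\leq C(E)\ \text{ if }\beta\leq-2,\qquad \|\rho\|_\infty\leq C(E)\ \text{ if }\beta\geq-3 .
\end{equation}

\subsection{Entropy estimate}
For $-2\leq\beta\leq-5/4$, the quantity $\|\dx\ln\rho\|_2$ is non-increasing along smooth positive solutions, by Lemma \ref{lem:entropy}. In this range, therefore,
\begin{equation}\label{eq:entropy}
\|\ln\rho(t)\|_\infty\leq\|\dx\ln\rho^0\|_2 .
\end{equation}

\subsection{Definition of weak solutions}
The following is \cite[Definition 2.1]{GS}, without the restriction on $\beta$.

\begin{definition}\label{def:ws}
Let $\theta=(3\beta+5)/4$. A function $\rho\geq0$ is a \emph{weak solution} of \eqref{eq:main} on $(0,T)$ if:
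\begin{enumerate}
\item $\rho\in L^\infty((0,T)\times\T)$, $\rho^\theta/\theta\in L^2(0,T;H^2(\T))$ and $\dx(\rho^{\theta/2}/(\theta/2))\in L^4((0,T)\times\T)$;
\item $\iint(-\rho\psi_t+P\psi_{xx})\,dxdt=\int\rho^0\psi(0)\,dx$ for all $\psi\in C_c^\infty([0,T)\times\T)$, where
\[
P=\rho^{\beta+2-\theta}\Big(\dx^2\frac{\rho^\theta}{\theta}-\frac{\beta+3}{4}\Big|\dx\frac{\rho^{\theta/2}}{\theta/2}\Big|^2\Big);
\]
\item $E(\rho(t))\leq E(\rho^0)<\infty$ for almost every $t$.
\end{enumerate}
It is \emph{global} if this holds for every $T>0$.
\end{definition}

When $\rho$ is bounded away from zero, this $P$ agrees with \eqref{eq:P}. It is integrable for $\beta<-3$ as well, because then $\rho^{\beta+2-\theta}\leq1+\rho^\theta$.

\subsection{Definition of measure solutions}\label{sec:ms}
Let $\beta<-3$ and put
\[
s=-\frac{2}{\beta+2}\in(0,2),\qquad\text{so that}\qquad \beta<-4\iff s<1 .
\]
A probability measure $\rho$ has \emph{finite energy} if
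\[
\rho=f^{-s}dx+\rho^\perp,\qquad 0\leq f\in H^1(\T),\qquad \rho^\perp\geq0\ \text{ concentrated on }\{f=0\}.
\]
Then $f>0$ almost everywhere, and $\rho$ determines $f$. We define
\begin{equation}\label{eq:Pf}
E(\rho)=\frac{s^2}{2}\int f_x^2\,dx,\qquad P=-\frac s2(f^2)_{xx}+s\Big(1-\frac s2\Big)f_x^2\in\mathcal D'(\T),
\end{equation}
and put $E=\infty$ on all other measures. We let $S(\rho)\in[0,\infty]$ be the least constant such that
\[
|\langle P,\xi_x\rangle|\leq S(\rho)\|\xi\|_{L^2(\rho)}\qquad\text{for all }\xi\in C^\infty(\T).
\]
For smooth positive densities $f=\rho^\alpha$, and $E,P,S$ have their previous meaning. This form of the stress is the one in the weaker formulation of \cite{MMS}.

If $S<\infty$, the Riesz theorem gives $P_x=u\rho$ with $\|u\|_{L^2(\rho)}=S$. Thus $P$ is a function of bounded variation with mean $\frac{2-s}{s}E$, and for every open interval $I$
\begin{equation}\label{eq:osc}
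\operatorname*{ess\,osc}_I P\leq S\,\rho(I)^{1/2},\qquad \|P\|_\infty\leq S+\frac{2-s}{s}E .
\end{equation}

\begin{definition}\label{def:ms}
A \emph{measure solution} on $[0,T)$ is a weakly continuous curve of probability measures such that $\rho(0)=\rho^0$,
\begin{equation}\label{eq:edi}
E(\rho(t))+\int_0^tS(\rho(t'))^2\,dt'\leq E(\rho^0)<\infty\qquad\text{for all }t\in[0,T),
\end{equation}
and $\rho_t+P_{xx}=0$ in $\mathcal D'((0,T)\times\T)$.
\end{definition}

The integrand in \eqref{eq:edi} is measurable by Lemma \ref{lem:comp} below. Since $|\langle P,\varphi_{xx}\rangle|\leq S\|\varphi_x\|_\infty$, every measure solution satisfies
\begin{equation}\label{eq:w1}
W_1(\rho(t),\rho^0)\leq\int_0^tS\leq\sqrt{tE(\rho^0)} .
\end{equation}

\section{Some preliminary results on the Korteweg energy}\label{sec:kort}

\subsection{Compactness}

\begin{lemma}\label{lem:comp}
Let $\beta<-3$, $\rho_j\weakto\rho$ and $\sup_jE(\rho_j)<\infty$. Then $\rho$ has finite energy, and $f_j\to f$ uniformly and weakly in $H^1(\T)$. If also $\sup_jS(\rho_j)<\infty$, then $f_j\to f$ strongly in $H^1(\T)$, $P_j\to P$ in $\mathcal D'(\T)$, and $S(\rho)\leq\liminf_j S(\rho_j)$.
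\end{lemma}

\begin{proof}
Either $f_j$ has a zero or $\int f_j^{-s}=1$. Hence $\min f_j\leq1$, and $f_j$ is bounded in $H^1$. Let $f$ be the uniform limit of a subsequence. By Fatou's lemma $\int f^{-s}\leq1$, and on the open set $\{f>0\}$ we have $\rho=f^{-s}dx$. So $\rho$ has finite energy and determines $f$, and the whole sequence converges.

Now let $S(\rho_j)$ be bounded and put $\gamma=1-s/2>0$. By \eqref{eq:osc}, $P_j$ is bounded in $L^\infty$, and by \eqref{eq:Pf}
\begin{equation}\label{eq:ell}
s\,(f_jf_{j,x})_x=s\gamma f_{j,x}^2-P_j .
\end{equation}
Thus $f_jf_{j,x}$ is bounded in $W^{1,1}$ and precompact in $L^2$. It follows that $f_{j,x}\to f_x$ in $L^2(\{f\geq\delta/2\})$ for each $\delta>0$.

Let $G_\delta(z)=\min\{1,(\delta/z)^\gamma\}$, so that $zG_\delta'+\gamma G_\delta=0$ for $z>\delta$. Testing \eqref{eq:ell} with $G_\delta(f_j)$ gives
\[
s\gamma\int_{\{f_j<\delta\}}f_{j,x}^2\,dx=\int P_j\,G_\delta(f_j)\,dx .
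\]
Hence $\limsup_j\int_{\{f<\delta/2\}}f_{j,x}^2\leq C\int G_\delta(f)$, which tends to $0$ with $\delta$ because $f>0$ almost everywhere. This proves the strong convergence. The last two claims follow from the definitions of $P$ and $S$.
\end{proof}

\subsection{The range $-4\leq\beta<-3$}\label{sec:lag}
In this subsection densities are smooth and positive, and
\[
\sigma=\beta+4\in[0,1),\qquad n=-\frac{2}{\beta+3}=\frac{2}{1-\sigma}\geq2 .
\]
A \emph{Lagrangian map} of $\rho$ is a solution $X:\R\to\R$ of $\rho(X)X_m=1$. It satisfies $X(m+1)=X(m)+1$. We put $v=X_m$ and $w=v^{1/n}$, and we regard $P$ as a function of $m$. Then $\int v\,dm=1$, $w=\rho^{(\beta+3)/2}$, $\dx=\rho\,\partial_m$ and $nw_m=-\rho^{(\beta-1)/2}\rho_x$. From \eqref{eq:P} we get
\begin{equation}\label{eq:lag}
Pv=-n\,ww_{mm},\qquad E=\frac{n^2}{2}\int w_m^2\,dm=\frac n2\int Pv\,dm,\qquad u=P_m,\qquad S=\|P_m\|_2 .
\end{equation}
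Let $S_\pm=\|\partial_mP_\pm\|_2$, so that $S^2=S_+^2+S_-^2$. Since $w_{mm}$ has a zero, so does $P$, and hence $\|P_\pm\|_\infty\leq S_\pm$.

\begin{lemma}\label{lem:S}
We have
\begin{equation}\label{eq:minw}
(\min w)^{-2}\les(1+S_-)^{\frac1\sigma-1}\ \text{ if }\sigma>0,\qquad \min w\geq e^{-\sqrt S}\ \text{ if }\sigma=0 .
\end{equation}
In particular $\|\rho\|_\infty\leq C(S)$. Moreover,
\begin{equation}\label{eq:ES}
E^{5+\sigma}\les S^{4+\sigma}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:lag}, $w_{mm}\leq S_-w^{n-1}$. Also $\max w\geq1$. Let $\sigma>0$ and $w_0=\min w$; we may assume $w_0\leq1/2$. Taylor's formula, between a minimum point and the first subsequent point where $w=2w_0$, gives $w_0\leq\frac12S_-(2w_0)^{n-1}$. Since $2/(n-2)=1/\sigma-1$, the first bound follows. If $\sigma=0$, then $z=(\ln w)_m$ satisfies $z_m+z^2\leq S$. Evaluating at the extrema of $z$ gives $|z|\leq\sqrt S$, and hence the second bound.

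For \eqref{eq:ES}, assume $N:=E/n>0$. From $\int Pv=2N$ and $\int v=1$ we get $\int_{\{P\geq N\}}Pv\geq N$. So there is a point, say $m=0$, with $P(0)\geq N$ and $v(0)\geq N/S$. Let $l=N^2/(4S^2)$. On $[-l,l]$ we have $P\geq N-S\sqrt l=N/2$. Thus $w$ is concave and positive there, and $w\geq w(0)/2$ on $[-l/2,l/2]$. Consequently
\[
2w(0)\geq2w(0)-w(l)-w(-l)=\int_{-l}^l(l-|m|)\frac{Pw^{n-1}}{n}\,dm\geq c\,l^2Nw(0)^{n-1}.
\]
Since $w^{n-2}=v^\sigma$, we obtain $(N/S)^\sigma\les S^4/N^5$, which is \eqref{eq:ES}.
\end{proof}

The next proposition is our substitute for displacement convexity.

\begin{prop}\label{prop:key}
Let $X,\bar X$ be Lagrangian maps of $\rho,\bar\rho$, and let $S_\pm$ refer to $\rho$. Then
\[
E(\rho)-E(\bar\rho)\leq\Big(S_-^2+\frac{S_+^2}{(1-\sigma)^2}\Big)^{1/2}\|X-\bar X\|_2 .
\]
\end{prop}

We need a lemma for the intervals on which $w$ is concave. The proof of \eqref{eq:xi2} adapts the one-dimensional transport proof of the Pr\'ekopa--Leindler inequality, which originates in \cite{HM}. The idea of playing an inequality of Pr\'ekopa type against a Dirichlet energy is inspired by \cite{Ber}.

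\begin{lemma}\label{lem:xi}
Let $w,\bar w$ be smooth and positive on $[a,b]$, with $w''\leq0$. Put $\phi=\bar w/w$, $v=w^n$, $\bar v=\bar w^n$ and
\[
\Xi(m)=\max_{z\in[a,b]}\frac{\bar w(z)}{\ell(m,z)},\qquad \ell(m,z)=w(m)+w'(m)(z-m).
\]
Then
\begin{equation}\label{eq:xi1}
\int_a^b(-ww'')\,\Xi^2\,dm\leq\int_a^b(-ww'')\,\phi^2\,dm+\int_a^bw^2\phi'^2\,dm,
\end{equation}
and for every interval $J\subset[a,b]$
\begin{equation}\label{eq:xi2}
\int_Jv\,\Xi^2\,dm\geq\Big(\int_Jv\,dm\Big)^{\sigma}\Big(\int_J\bar v\,dm\Big)^{1-\sigma}.
\end{equation}
\end{lemma}

\begin{proof}
By concavity $\ell(m,z)\geq w(z)>0$, so $\Xi$ is positive and continuous. Set
\[
R(m,z)=\frac{\bar w(z)^2}{\ell(m,z)^2},\qquad D(m,z)=\frac{\bar w'(z)}{\bar w(z)}-\frac{w'(m)}{\ell(m,z)} .
\]
Differentiating, we find $\partial_zR=2RD$ and $\partial_mD=-w(m)w''(m)/\ell^2$. Therefore
\[
-w(m)w''(m)\,(\partial_zR)_\pm=\pm\,\bar w(z)^2\,\partial_m\big(D_\pm^2\big).
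\]
Since $R(m,m)=\phi(m)^2$, we have
\[
\Xi(m)^2-\phi(m)^2\leq\int_m^b(\partial_zR)_+\,dz+\int_a^m(\partial_zR)_-\,dz .
\]
We multiply by $-ww''\geq0$, integrate in $m$ and exchange the integrals. This gives
\begin{align*}
\int_a^b(-ww'')(\Xi^2-\phi^2)\,dm&\leq\int_a^b\bar w(z)^2\Big(\big[D_+^2\big]_{m=a}^{m=z}-\big[D_-^2\big]_{m=z}^{m=b}\Big)dz\\
&\leq\int_a^b\bar w(z)^2D(z,z)^2\,dz .
\end{align*}
As $D(z,z)=\phi'(z)/\phi(z)$, this is \eqref{eq:xi1}.

Next let $\lambda=\int_J\bar v/\int_Jv$, and let $\Psi$ be the increasing diffeomorphism of $\bar J$ with $\bar v(\Psi)\Psi'=\lambda v$. Using $\bar w(\Psi(m))\leq\Xi(m)\ell(m,\Psi(m))$ and $\ln y\leq y-1$, we obtain
\[
\ln\lambda\leq n\ln\Xi+n\ln\Big(1+\frac{w'}{w}(\Psi-m)\Big)+\ln\Psi'\leq n\ln\Xi+\frac{\big(v\cdot(\Psi-m)\big)'}{v}.
\]
Integrate against the probability measure $v\,dm/\int_Jv$ on $J$. The last term disappears, because $\Psi$ fixes the endpoints. By Jensen's inequality the average of $\Xi^2$ is then at least $\lambda^{2/n}=\lambda^{1-\sigma}$, which is \eqref{eq:xi2}.
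\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Let $\phi=\bar w/w$ and $Y=X-\bar X$. The function $Y$ is periodic, with $Y_m=v-\bar v$. Picone's identity $\int\bar w_m^2=\int(w^2\phi_m^2-ww_{mm}\phi^2)$ and \eqref{eq:lag} give
\begin{equation}\label{eq:picone}
(1-\sigma)\big(E(\rho)-E(\bar\rho)\big)=\int Pv\,(1-\phi^2)\,dm-n\int w^2\phi_m^2\,dm .
\end{equation}
By concavity, $\phi^2=(\bar v/v)^{1-\sigma}\leq1+(1-\sigma)(\bar v/v-1)$. So the set $\{P\leq0\}$ contributes to \eqref{eq:picone} at most
\begin{equation}\label{eq:neg}
(1-\sigma)\int P_-(\bar v-v)\,dm\leq(1-\sigma)\int|\partial_mP_-|\,|Y|\,dm .
\end{equation}

Let $I$ be a component of $\{P>0\}$. Since $P$ has a zero, $I$ lifts to a bounded interval, and $w$ is concave on it. By \eqref{eq:xi1}, the contribution of $I$ to \eqref{eq:picone} is at most $\int_IPv(1-\Xi^2)$. By \eqref{eq:xi2}, every interval $J=(a',b')\subset I$ satisfies
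\[
\int_Jv\,(1-\Xi^2)\leq\int_Jv-\min\Big\{\int_Jv,\int_J\bar v\Big\}\leq|Y(a')|+|Y(b')| .
\]
Almost every $\tau>0$ is a regular value of $P$. For such $\tau$, the set $I\cap\{P>\tau\}$ is a finite union of intervals with distinct endpoints, which lie in $I\cap\{P=\tau\}$. The layer cake and coarea formulas now yield
\begin{equation}\label{eq:pos}
\begin{aligned}
\int_IPv\,(1-\Xi^2)\,dm&=\int_0^\infty\!\!\int_{I\cap\{P>\tau\}}v\,(1-\Xi^2)\,dm\,d\tau\\
&\leq\int_0^\infty\sum_{m\in I,\;P(m)=\tau}|Y(m)|\,d\tau=\int_I|P_m|\,|Y|\,dm .
\end{aligned}
\end{equation}
Sum \eqref{eq:pos} over all components and add \eqref{eq:neg}. Then \eqref{eq:picone} is bounded by
\[
\int\big(|\partial_mP_+|+(1-\sigma)|\partial_mP_-|\big)|Y|\,dm\leq\big(S_+^2+(1-\sigma)^2S_-^2\big)^{1/2}\|Y\|_2,
\]
where we used that $\partial_mP_+\,\partial_mP_-=0$ almost everywhere.
\end{proof}

\subsection{The range $\beta<-4$}
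Here $0<s<1$, so we can define
\[
\rho_*=f_*^{-s}dx+\tfrac12\delta_0,\qquad f_*(x)=A|\sin\pi x|,
\]
where $A>0$ is chosen so that $\int f_*^{-s}=1/2$. This measure has finite energy $E_*$. We first show that $E$ has finite slope at $\rho_*$.

\begin{lemma}\label{lem:slope}
There is $K>0$ such that $E_*-E(\rho)\leq KW_1(\rho,\rho_*)$ for every probability measure $\rho$.
\end{lemma}

\begin{proof}
Let $\omega=W_1(\rho,\rho_*)$. Taking $K\geq8E_*$, we may assume $0<\omega<1/8$ and $E(\rho)<\infty$. Let $h=f-f_*$. Since $f_*''=-\pi^2f_*+2\pi A\delta_0$,
\begin{equation}\label{eq:exp}
s^{-2}\big(E(\rho)-E_*\big)=\frac12\|h_x\|_2^2+\pi^2\int f_*h\,dx-2\pi A\,h(0).
\end{equation}
The convexity of $r\mapsto r^{-1/s}$ gives $h\geq-\frac1sf_*^{1+s}(f^{-s}-f_*^{-s})$ almost everywhere. The function $f_*^{2+s}$ is Lipschitz and non-negative, and it vanishes at $0$. Hence
\[
\int f_*h\,dx\geq-\frac1s\int f_*^{2+s}\,d(\rho-\rho_*)\geq-C\omega .
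\]
Let $R=4\omega$. Testing $\rho-\rho_*$ with $(1-|x|/R)_+$ shows that $\rho((-R,R))\geq1/4$. So either $f$ has a zero in $[-R,R]$, or $\int_{-R}^Rf^{-s}\geq1/4$. In both cases there is $|x_0|\leq R$ with $h(x_0)\leq f(x_0)\leq(8R)^{1/s}\leq C\omega$, where we used $s<1$. Thus
\[
2\pi A\,h(0)\leq C\omega+2\pi A\sqrt R\,\|h_x\|_2\leq C\omega+\frac12\|h_x\|_2^2 .
\]
Inserting the last two estimates in \eqref{eq:exp} proves the claim.
\end{proof}

Next, a measure near $\rho_*$ can have moderate dissipation only if it has an atom.

\begin{lemma}\label{lem:atom}
For every $\Lambda>0$ there are $r_0,m_0>0$ such that each $\rho$ with $E(\rho)\leq\Lambda$, $S(\rho)\leq\Lambda$ and $W_1(\rho,\rho_*)\leq r_0$ has an atom of mass at least $m_0$.
\end{lemma}

\begin{proof}
The stress of $\rho_*$ is $P_*=s\pi^2A^2(\sin^2\pi x-\frac s2\cos^2\pi x)$. Let $p_0=-P_*(0)/4>0$, and fix $m_0\in(0,1/8]$ with $\Lambda\sqrt{2m_0}\leq p_0$. Since $s<1$, we can choose $x_1\in(0,1/4)$ so small that
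\[
P_*\leq-3p_0\ \text{ on }(0,x_1),\qquad \rho_*((0,x_1])\leq m_0,\qquad \int_{-2x_1}^{2x_1}\Big(\frac{p_0x^2}{s}\Big)^{-s/2}dx\leq m_0 .
\]
It suffices to show that if $\rho_j\weakto\rho_*$ and $E(\rho_j),S(\rho_j)\leq\Lambda$, then $\rho_j$ has an atom of mass at least $m_0$ for large $j$. By weak convergence and Lemma \ref{lem:comp}, for large $j$
\[
\rho_j((-x_1,x_1))>2m_0,\qquad \rho_j([x_1/2,x_1])<2m_0,\qquad \operatorname*{ess\,inf}_{(x_1/2,x_1)}P_j\leq-2p_0 .
\]
Let $a=\inf\{x\in(-x_1,x_1):\rho_j((x,x_1))\leq2m_0\}$ and $I=(a,x_1)$. Then $-x_1<a\leq x_1/2$ and
\[
\rho_j(I)\leq2m_0\leq\rho_j(\bar I).
\]
By \eqref{eq:osc}, $P_j\leq-p_0$ almost everywhere in $I$. So \eqref{eq:Pf} gives $(f_j^2)_{xx}\geq2p_0/s$ in $\mathcal D'(I)$. If $x_0$ minimizes $f_j$ on $\bar I$, it follows that $f_j(x)^2\geq p_0(x-x_0)^2/s$ on $\bar I$. In particular $f_j>0$ on $\bar I\setminus\{x_0\}$, and $\rho_j(\bar I\setminus\{x_0\})=\int_If_j^{-s}\leq m_0$. Hence $\rho_j(\{x_0\})\geq m_0$.
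\end{proof}

\section{Smooth solutions}\label{sec:smooth}

For $-4\leq\beta\leq-5/4$ we will approximate only the initial datum, and not the equation. The following theorem makes this possible.

\begin{thm}\label{teo:smooth}
Let $\beta\in\R$ and let $\rho^0$ be a smooth positive probability density.
\begin{enumerate}
\item Problem \eqref{eq:main} has a unique maximal smooth positive solution, defined on $[0,T^*)$. If $T^*<\infty$, then $\rho$ or $1/\rho$ is unbounded.
\item If $E(\rho^0)\leq\Lambda$ and $\Lambda^{-1}\leq\rho\leq\Lambda$ on $[0,T)\times\T$, then for $k\geq1$ and $0<t<T$
\begin{equation}\label{eq:smoothing}
\|\dx^k\rho(t)\|_2^2\leq C(k,\Lambda)\big(1+t^{-\frac{k-1}{2}}\big),\qquad\int_0^t\|\dx^3\rho\|_2^2\leq C(\Lambda)(1+t).
\end{equation}
\item If $-4\leq\beta\leq-5/4$, then $T^*=\infty$.
\end{enumerate}
\end{thm}

\begin{proof}\mbox{}
\medskip

\noindent\emph{Step 1: Local existence and higher-order bounds.}
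\medskip

A quasilinear parabolic equation on a closed manifold, with smooth coefficients and smooth datum, has a unique smooth solution for a short time \cite[Theorem 1.1]{MM}. We apply this to \eqref{eq:P}, whose leading term is $\rho^{\beta+1}\dx^4\rho$, after modifying the coefficients outside a neighborhood of the range of $\rho^0$.

Assume the bounds in (2), so that $\|\rho_x\|_2\leq C(\Lambda)$ by \eqref{eq:energy}. The difference $\dx^kP-\rho^{\beta+1}\dx^{k+2}\rho$ is a sum of terms $a(\rho)\prod_{i=1}^r\dx^{j_i}\rho$, with $a$ smooth, $r\geq2$, $j_i\geq1$ and $\sum j_i=k+2$. By the Gagliardo--Nirenberg inequality,
\[
\|\dx^{j_i}\rho\|_{2r}\leq C\|\dx^{k+2}\rho\|_2^{\nu_i},\qquad\nu_i=\frac{j_i-\frac12-\frac1{2r}}{k+1},\qquad\sum_i\nu_i\leq\frac{k+\frac12}{k+1}<1 .
\]
Since $\frac12\frac{d}{dt}\|\dx^k\rho\|_2^2=-\int\dx^{k+2}\rho\,\dx^kP$, Young's inequality gives
\begin{equation}\label{eq:hk}
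\frac{d}{dt}\|\dx^k\rho\|_2^2+c\,\|\dx^{k+2}\rho\|_2^2\leq C,
\end{equation}
with constants depending on $k$ and $\Lambda$. The case $k=1$ yields the second bound in \eqref{eq:smoothing}. For $k\geq2$ we have $\|\dx^{k+2}\rho\|_2\geq c\|\dx^k\rho\|_2^{(k+1)/(k-1)}$, and the first bound follows by comparison with an ordinary differential equation. Finally, if $T^*<\infty$ and $\rho,1/\rho$ are bounded, then \eqref{eq:hk} bounds all derivatives up to $T^*$, and the solution can be continued. This proves (1) and (2).

For $-3\leq\beta\leq-5/4$, claim (3) now follows from \eqref{eq:linf} and \eqref{eq:entropy}. From here on let $-4\leq\beta<-3$, and suppose that $T^*<\infty$. By \eqref{eq:linf}, $\rho$ must be unbounded. By Lemma \ref{lem:S}, so is $S$.
\medskip

\noindent\emph{Step 2: Evolution of the dissipation.}
\medskip

Let $X(0)$ be a Lagrangian map of $\rho^0$ and let $X_t=u(t,X)$. By the continuity equation, $X(t)$ is a Lagrangian map of $\rho(t)$. In the notation of Section \ref{sec:lag}, we have $X_t=P_m$ and $v_t=P_{mm}$. Put $g=v_t/v$, so that $w_t=gw/n$. Differentiating $Pv=-nww_{mm}$ in time gives
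\[
(Pv)_t=-2gww_{mm}-(w^2g_m)_m=(1-\sigma)gPv-(w^2g_m)_m,
\]
that is, $vP_t=-\sigma gPv-(w^2g_m)_m$. Hence
\begin{equation}\label{eq:dS}
\frac12\frac{d}{dt}S^2=-\int gvP_t\,dm=\sigma\int Pvg^2\,dm-\int w^2g_m^2\,dm .
\end{equation}
If $\sigma=0$, then $S$ is non-increasing, a contradiction. So let $0<\sigma<1$. We have $P\leq S$ and
\[
\int vg^2\,dm=-\int P_mg_m\,dm\leq S\,(\min w)^{-1}\|wg_m\|_2 .
\]
By Young's inequality and \eqref{eq:minw}, identity \eqref{eq:dS} implies
\begin{equation}\label{eq:dS2}
\frac{d}{dt}S^2\leq CS^4(1+S_-)^{\frac1\sigma-1}.
\end{equation}

\noindent\emph{Step 3: Lower bound on the blow-up rate.}
\medskip

By \eqref{eq:dS2}, the derivative of $(1+S^2)^{-(1+\sigma)/(2\sigma)}$ is bounded from below. Since $S$ is unbounded, this function is at most $C(T^*-t)$. So $S(t)\to\infty$ as $t\to T^*$. We restrict to an interval $[t_0,T^*)$ on which $S\geq1$, and define
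\[
L(t)=\int_t^{T^*}S,\qquad e(t)=\int_t^{T^*}S^2,\qquad Q=\frac{e}{L^{1-\sigma}},\qquad \vartheta=\frac{S_-}{S}\in[0,1].
\]
The integrals are finite by \eqref{eq:energy}. Inequality \eqref{eq:dS2} says that
\[
\frac{d}{dt}S^{-1/\sigma}\geq-CS\,(\vartheta+S^{-1})^{\frac1\sigma-1},
\]
and therefore
\begin{equation}\label{eq:lower}
S(t)^{-1/\sigma}\leq C\int_t^{T^*}S\,(\vartheta+S^{-1})^{\frac1\sigma-1}\leq CL(t).
\end{equation}
Since $S^2=(SL^\sigma)\,(-L^{-\sigma}L')$, we deduce
\begin{equation}\label{eq:Qlow}
Q(t)\geq\frac{1}{1-\sigma}\inf_{[t,T^*)}SL^\sigma\geq c>0 .
\end{equation}

\noindent\emph{Step 4: Upper bound on the blow-up rate.}
\medskip

For $t<t'<T^*$ we have $\|X(t)-X(t')\|_2\leq L(t)$. We apply Proposition \ref{prop:key} to $\rho(t)$ and $\rho(t')$, and let $t'\to T^*$. Since $S_+^2+(1-\sigma)^2S_-^2\leq S^2(1-\sigma\vartheta^2)$, we get
\[
(1-\sigma)\,e\leq SL\,(1-\sigma\vartheta^2)^{1/2}.
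\]
With $(1-y)^{-1/2}\geq1+y/2$, this gives
\begin{equation}\label{eq:Qmono}
\frac{d}{dt}\ln Q=-\frac{S^2}{e}+(1-\sigma)\frac SL\leq-\frac{\sigma(1-\sigma)}{2}\,\vartheta^2\,\frac SL .
\end{equation}

\noindent\emph{Step 5: Extension to all times.}
\medskip

By \eqref{eq:Qlow} and \eqref{eq:Qmono}, the function $\vartheta^2S/L$ is integrable on $(t_0,T^*)$. Since $L$ is decreasing,
\[
\int_t^{T^*}S\vartheta^2\leq L(t)\int_t^{T^*}\vartheta^2\frac SL=o(L(t))\qquad\text{as }t\to T^* .
\]
Also $\int_t^{T^*}S\cdot S^{-2}=o(L(t))$, because $S\to\infty$. For each $\delta>0$ we have $y^{1/\sigma-1}\leq\delta+C_\delta y^2$ on $[0,2]$. So the first inequality in \eqref{eq:lower} gives $S^{-1/\sigma}=o(L)$, that is, $SL^\sigma\to\infty$. The first inequality in \eqref{eq:Qlow} then forces $Q\to\infty$. This is impossible, since $Q$ is non-increasing by \eqref{eq:Qmono}. Hence $T^*=\infty$.
\end{proof}

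We also need a weak-strong uniqueness statement.

\begin{lemma}\label{lem:uni}
Let $\beta\in\R$, and let $\bar\rho\in L^2(0,T;H^3(\T))$ be a weak solution that is bounded away from zero. Then every weak solution $\rho$ on $(0,T)$ with the same datum equals $\bar\rho$. For $\beta<-3$, the same is true of every measure solution.
\end{lemma}

\begin{proof}
A weak solution is continuous in time with values in $\mathcal D'(\T)$. The bounds on $\|\rho\|_\infty$ and $E$ confine it to a compact subset of $C(\T)$, so it is continuous on $[0,T)\times\T$. Suppose that $\rho=\bar\rho$ up to a time $t_0\in[0,T)$. It suffices to prove equality slightly beyond $t_0$.

On some interval $[t_0,t_1]$ the function $\rho$ is bounded away from zero, and so it belongs to $L^\infty_tH^1_x\cap L^2_tH^2_x$. The same holds for a measure solution. Indeed, $f$ is continuous by Lemma \ref{lem:comp} and hence positive near $t_0$. Then \eqref{eq:ell} and \eqref{eq:osc} bound first $\|f_x\|_\infty$ and then $\|f_{xx}\|_2$ by $C(1+S)$.

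On $[t_0,t_1]$ both stresses lie in $L^2_{t,x}$. We may thus test the equation for $h=\rho-\bar\rho$ with $h$. Using \eqref{eq:P} and $\|\bar\rho_x\|_4^2\leq C\|\bar\rho_{xx}\|_2$, we find
\[
\frac12\frac{d}{dt}\|h\|_2^2+c\|h_{xx}\|_2^2\leq C\|h_{xx}\|_2\big(\|h\|_\infty\|\bar\rho_{xx}\|_2+\|h_x\|_\infty\big).
\]
As $h$ has mean zero, $\|h\|_\infty\les\|h\|_2^{3/4}\|h_{xx}\|_2^{1/4}$ and $\|h_x\|_\infty\les\|h\|_2^{1/4}\|h_{xx}\|_2^{3/4}$. Hence
\[
\frac{d}{dt}\|h\|_2^2\leq C\big(1+\|\bar\rho_{xx}\|_2^{8/3}\big)\|h\|_2^2 .
\]
The coefficient is integrable, because $\|\bar\rho_{xx}\|_2^4\leq C\|\dx^3\bar\rho\|_2^2$. Gr\"onwall's lemma gives $h=0$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\subsection{Uniform bounds}
Let $\beta$ and $\rho^0$ be as in part (1) or part (2) of Theorem \ref{teo:main}. Choose smooth positive probability densities $\rho_j^0\weakto\rho^0$. In case (1) we take $\rho_j^0\to\rho^0$ in $H^1$. In case (2), if $\rho^0=(f^0)^{-s}$ is a function of finite energy, we arrange that $E(\rho_j^0)\to E(\rho^0)$ by mollifying $f^0+1/j$ and normalizing the mass. Let $\rho_j$ be the global smooth solutions given by Theorem \ref{teo:smooth}.

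\begin{lemma}\label{lem:ub}
For each $t>0$ we have $\sup_jE(\rho_j(t))<\infty$. Along a subsequence, $\rho_j(t)\to\rho(t)$ in $W_1$, locally uniformly on $[0,\infty)$, where $\rho$ is a continuous curve with $\rho(0)=\rho^0$.
\end{lemma}

\begin{proof}
In case (1) this follows from \eqref{eq:energy} and the Arzel\`a--Ascoli theorem. In case (2), inequality \eqref{eq:ES} gives $\frac{d}{dt}E\leq-cE^{1+1/\nu}$ with $\nu=\frac{4+\sigma}{6+\sigma}<1$. Thus $E(\rho_j(t))\les t^{-\nu}$, whatever the datum. By \eqref{eq:energy}, $\int_t^{2t}S(\rho_j)\les t^{(1-\nu)/2}$. Summing over dyadic intervals, we get $\int_0^tS(\rho_j)\les t^{(1-\nu)/2}$. So the curves are again equicontinuous on $[0,\infty)$.
\end{proof}

\subsection{Convergence lemma}

\begin{lemma}\label{lem:conv}
Let $0<t_0<t_1$. For large $j$, the functions $\rho_j$ and $1/\rho_j$ are uniformly bounded on $[t_0,t_1]\times\T$. In case (1) one may take $t_0=0$. The limit $\rho$ is a smooth positive solution on $(0,\infty)\times\T$.
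\end{lemma}

\begin{proof}
On any open time interval where such bounds hold locally, \eqref{eq:smoothing} and the equation bound all derivatives of $\rho_j$ locally. So $\rho$ is a smooth positive solution there. For $\beta\geq-3$ the bounds follow from \eqref{eq:linf} and \eqref{eq:entropy}.

Let $-4\leq\beta<-3$. By \eqref{eq:linf}, only the upper bound for $\rho_j$ is in question. Put $\mathcal I=[0,\infty)$ if $E(\rho_j^0)$ is bounded, and $\mathcal I=(0,\infty)$ otherwise. Applying Lemma \ref{lem:comp} to $\rho_j(t_j)$ for arbitrary $t_j\to t\in\mathcal I$, we see that $f_j\to f$ locally uniformly on $\mathcal I\times\T$. Thus $f$ is continuous, and the set
\[
\mathcal O=\{t\in\mathcal I:\ \min f(t,\cdot)>0\}
\]
is relatively open. In case (1) it contains $0$. The upper bound holds on compact subsets of $\mathcal O$, so it remains to prove that $(0,\infty)\subset\mathcal O$.

By \eqref{eq:energy} and Fatou's lemma, $\liminf_jS(\rho_j(t))<\infty$ for almost every $t$. By Lemma \ref{lem:S}, each such $t$ lies in $\mathcal O$. Let $t\in\mathcal O$ be positive, and suppose that there is a first time $t'>t$ outside $\mathcal O$. On $[t,t')$, the function $\rho$ is the smooth solution issued from $\rho(t)$. By Theorem \ref{teo:smooth} this solution is global, hence bounded on $[t,t']$. The continuity of $f$ then gives $t'\in\mathcal O$, a contradiction.
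\end{proof}

\subsection{Measure solutions}

\begin{proof}[Proof of Theorem \ref{teo:measure}]
For part (1) we use the scheme of \cite{JKO} together with De Giorgi's variational interpolation \cite[Chapter 3]{AGS}.
\medskip

\noindent\emph{Step 1: The discrete scheme.}
\medskip

Fix $\tau>0$ and start from $\rho^0$. Given $\rho^{k-1}$ and $r\in(0,\tau]$, let $\rho^{k,r}$ attain
\[
\Phi_k(r)=\min_\rho\Big\{E(\rho)+\frac{1}{2r}W_2^2(\rho,\rho^{k-1})\Big\},
\]
and put $\rho^k=\rho^{k,\tau}$. Minimizers exist by Lemma \ref{lem:comp}.

Let $\rho=\rho^{k,r}$ and $\xi\in C^\infty(\T)$. For small $|\e|$, the measure $\rho_\e=(\mathrm{id}+\e\xi)_\#\rho$ has finite energy, with $f_\e(x+\e\xi(x))=f(x)(1+\e\xi_x)^{1/s}$. Hence
\[
E(\rho_\e)=\frac{s^2}{2}\int\frac{|(f(1+\e\xi_x)^{1/s})_x|^2}{1+\e\xi_x}\,dx,\qquad\frac{d}{d\e}\Big|_{\e=0}E(\rho_\e)=\langle P,\xi_x\rangle .
\]
Write an optimal plan as the law $\Pi$ of a pair $(x,y)\in\T\times[-\frac12,\frac12]$, where $x$ has law $\rho$ and $x-y$ has law $\rho^{k-1}$. Then $W_2^2(\rho_\e,\rho^{k-1})\leq\int(y+\e\xi(x))^2d\Pi$, with equality at $\e=0$. Minimality gives
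\[
r\langle P,\xi_x\rangle=-\int\xi(x)\,y\,d\Pi .
\]
Consequently $S(\rho^{k,r})\leq W_2(\rho^{k,r},\rho^{k-1})/r$. Moreover, by Taylor's formula, for $\varphi\in C^\infty(\T)$
\begin{equation}\label{eq:disc}
\Big|\int\varphi\,d(\rho^k-\rho^{k-1})+\tau\langle P^k,\varphi_{xx}\rangle\Big|\leq\frac12\|\varphi_{xx}\|_\infty W_2^2(\rho^k,\rho^{k-1}).
\end{equation}

The function $\Phi_k$ is non-increasing and bounded above by $E(\rho^{k-1})$. Therefore
\begin{equation}\label{eq:dg}
E(\rho^k)+\frac{W_2^2(\rho^k,\rho^{k-1})}{2\tau}+\int_0^\tau|\Phi_k'|\,dr\leq E(\rho^{k-1}).
\end{equation}
Using $\rho^{k,r}$ as a competitor for nearby values of $r$, we see that at points of differentiability
\[
-2\Phi_k'(r)=r^{-2}W_2^2(\rho^{k,r},\rho^{k-1})\geq S(\rho^{k,r})^2 .
\]

\noindent\emph{Step 2: Passage to the limit.}
\medskip

For $t=(k-1)\tau+r$ with $r\in(0,\tau]$, put
\[
\rho_\tau(t)=\rho^k,\quad\tilde\rho_\tau(t)=\rho^{k,r},\quad a_\tau(t)=\frac{W_2(\rho^k,\rho^{k-1})}{\tau},\quad\tilde a_\tau(t)=|2\Phi_k'(r)|^{1/2}.
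\]
Then $S(\rho_\tau)\leq a_\tau$ and, almost everywhere, $S(\tilde\rho_\tau)\leq\tilde a_\tau$. Both curves have energy at most $E(\rho^0)$, and \eqref{eq:dg} gives
\[
E(\rho_\tau(t))+\frac12\int_0^t(a_\tau^2+\tilde a_\tau^2)\leq E(\rho^0).
\]
We also have $W_2(\rho_\tau(t),\rho_\tau(t'))\leq C(|t-t'|+\tau)^{1/2}$ and $W_2(\rho_\tau(t),\tilde\rho_\tau(t))\leq C\tau^{1/2}$. Along a sequence $\tau\to0$, both curves therefore converge at every time to a continuous curve $\rho$ starting at $\rho^0$. Lemma \ref{lem:comp} and Fatou's lemma give \eqref{eq:edi}.

For each $N$ and $t$, Lemma \ref{lem:comp} shows that $\mathbf 1_{\{a_\tau(t)\leq N\}}\|f_\tau(t)-f(t)\|_{H^1}\to0$. These norms are uniformly bounded, and the set $\{a_\tau>N\}$ has measure at most $C/N^2$. Hence $f_\tau\to f$ in $L^2(0,T;H^1(\T))$ for every $T$. We can now sum \eqref{eq:disc} over $k$ and pass to the limit. The errors add up to $O(\tau)$, so $\rho_t+P_{xx}=0$. This proves (1).
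\medskip

\noindent\emph{Step 3: Formation of atoms.}
\medskip

Let $\beta<-4$. Take $K$ from Lemma \ref{lem:slope}, put $\Lambda=\max\{K,E_*\}+1$, and take $r_0,m_0$ from Lemma \ref{lem:atom}. Given $T$, choose $t_1\in(0,T)$ with $\sqrt{\Lambda t_1}\leq r_0/2$, and then
\[
0<\e<\min\Big\{1,\frac{r_0}{2},\frac{t_1}{K+1}\Big\}.
\]
We define $\mathcal U_T$ as the set of smooth positive probability densities such that
\begin{equation}\label{eq:U}
E(\rho^0)<E_*+\e,\qquad W_1(\rho^0,\rho_*)<\e .
\end{equation}
These conditions are open in $H^1$. To see that they can be met, let
\[
f_\delta=(4\delta)^{1/s}\ \text{ on }[-\delta,\delta],\qquad f_\delta(x)=(4\delta)^{1/s}+f_*\Big(\frac{x-\delta}{1-2\delta}\Big)\ \text{ on }[\delta,1-\delta].
\]
Then $f_\delta^{-s}dx\weakto\rho_*$ as $\delta\to0$, and the energy equals $E_*/(1-2\delta)$. For small $\delta$, mollifying $f_\delta$ and normalizing the mass produces an element of $\mathcal U_T$.

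Let $\rho$ be a measure solution on $[0,T)$ with $\rho^0\in\mathcal U_T$. By \eqref{eq:edi} and \eqref{eq:w1}, we have $E(\rho(t))\leq\Lambda$ and $W_1(\rho(t),\rho_*)\leq r_0$ for $t\leq t_1$. The set of times in $[0,t_1]$ at which $\rho(t)$ has an atom of mass at least $m_0$ is closed. Suppose that it is negligible. Then $S>\Lambda\geq K+1$ almost everywhere on $(0,t_1)$, by Lemma \ref{lem:atom}. On the other hand, \eqref{eq:edi}, \eqref{eq:U}, Lemma \ref{lem:slope} and \eqref{eq:w1} give
\[
\int_0^{t_1}S^2\leq\e+E_*-E(\rho(t_1))\leq\e+K\Big(\e+\int_0^{t_1}S\Big).
\]
Hence $t_1\leq\int_0^{t_1}S(S-K)\leq(K+1)\e$, contrary to the choice of $\e$. This proves (2).
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{teo:main}]
In cases (1) and (2), Lemmas \ref{lem:ub} and \ref{lem:conv} provide a smooth positive solution for $t>0$ with $\rho(t)\weakto\rho^0$ as $t\to0$. Whenever $E(\rho_j^0)\to E(\rho^0)$, it satisfies $E(\rho(t))\leq E(\rho^0)$.

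In case (1), $\rho$ and $1/\rho$ are bounded on $[0,T]\times\T$ for every $T$, and $\rho\in L^2(0,T;H^3(\T))$ by \eqref{eq:smoothing}. So $\rho$ is a global weak solution, and it is the only one by Lemma \ref{lem:uni}.

In case (2), suppose that $\rho^0$ is a function of finite energy. Then $f(t)\to f^0$ uniformly as $t\to0$, by Lemma \ref{lem:comp}. Thus $\rho(t)\to\rho^0$ almost everywhere. Since the masses agree, the convergence holds in $L^1$.

For (3), let $\rho^0$ belong to the set $\mathcal U_T$ defined by \eqref{eq:U}. The maximal smooth solution is a measure solution without atoms on $[0,T^*)$. By Theorem \ref{teo:measure}\,(2), $T^*<T$. By \eqref{eq:linf} and Theorem \ref{teo:smooth}\,(1), this solution is unbounded on $[0,T^*)\times\T$. A weak solution on $(0,T)$ would coincide with it for $t<T^*$, by Lemma \ref{lem:uni}. This is impossible, because weak solutions are bounded.

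Finally, the equivalence in the first sentence follows from (1), from (3), and, for $\beta>-5/4$, from \cite[Theorem 1.1]{GS}.
\end{proof}

\appendix
\section{}

Here we prove the estimate behind \eqref{eq:entropy}, using the systematic integration by parts of J\"ungel and Matthes \cite{JM06}. See \cite{HJ} for a recent application of this method to positivity for thin films.

\begin{lemma}\label{lem:entropy}
If $-2\leq\beta\leq-5/4$, then $\int|\dx\ln\rho|^2dx$ is non-increasing along smooth positive solutions of \eqref{eq:main}.
\end{lemma}

\begin{proof}
Let $b=\beta+1\in[-1,-\frac14]$, $B=b(b+1)/2$ and $y=\ln\rho$. Write $p=y_x^3$, $q=y_xy_{xx}$ and $r=y_{xxx}$. Then $P=e^{(b+1)y}(y_{xx}+\frac b2y_x^2)$, and
\[
-\frac12\frac{d}{dt}\int y_x^2\,dx=\int(e^{-y}y_{xx})_xP_x\,dx=\int e^{by}(r-q)\big(r+(2b+1)q+Bp\big)\,dx .
\]
Put $\tilde q=q+bp/5$. Integrating $(e^{by}y_x^3y_{xx})_x$ and $(e^{by}y_x^5)_x$ over $\T$ gives
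\[
\int e^{by}(pr+3q^2+bpq)\,dx=0,\qquad\int e^{by}p\,\tilde q\,dx=0 .
\]
Let $d=2(b+1)/15$, and add $d-B$ times the first of these integrals. The polynomial multiplying $e^{by}$ becomes
\[
\Big(r+bq+\frac d2p\Big)^2+c_1q^2-(b+1)Bpq-\frac{d^2}{4}p^2,\qquad c_1=(b+1)\Big(\frac25-\frac{5b+2}{2}\Big).
\]
In terms of $\tilde q$, the last three terms equal $c_1\tilde q^2+c_2p\tilde q+c_3p^2$ for some $c_2\in\R$, with
\[
c_3=\frac{3b^2d}{25}+(b+1)\Big(\frac{3b^2}{50}-\frac{b+1}{225}\Big).
\]
The mixed term integrates to zero. We have $c_1\geq0$ because $\frac{5b+2}{2}\leq\frac38$, and $c_3\geq0$ because $\frac{3b^2}{50}\geq\frac{3}{800}>\frac{1}{300}\geq\frac{b+1}{225}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, Birkh\"auser, Basel, 2005.

\bibitem{Ber} B. Berndtsson, \emph{A Brunn--Minkowski type inequality for Fano manifolds and some uniqueness theorems in K\"ahler geometry}, Invent. Math. 200 (2015), 149--200.

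\bibitem{BF} F. Bernis and A. Friedman, \emph{Higher order nonlinear degenerate parabolic equations}, J. Differential Equations 83 (1990), 179--206.

\bibitem{CS} J. A. Carrillo and D. Slep\v{c}ev, \emph{Example of a displacement convex functional of first order}, Calc. Var. Partial Differential Equations 36 (2009), 547--564.

\bibitem{DM} J. Denzler and R. J. McCann, \emph{Nonlinear diffusion from a delocalized source: affine self-similarity, time reversal, \& nonradial focusing geometries}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 25 (2008), 865--888.

\bibitem{GS} S. Georgiadis and S. Spirito, \emph{On the existence of non-negative weak solutions for $1D$ fourth order equations of gradient flow type}, arXiv:2511.08776.

\bibitem{GST} U. Gianazza, G. Savar\'e and G. Toscani, \emph{The Wasserstein gradient flow of the Fisher information and the quantum drift-diffusion equation}, Arch. Ration. Mech. Anal. 194 (2009), 133--220.

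\bibitem{HM} R. Henstock and A. M. Macbeath, \emph{On the measure of sum-sets. I}, Proc. London Math. Soc. (3) 3 (1953), 182--194.

\bibitem{HJ} B. Hilder and J. Jansen, \emph{Positivity of solutions to the thin-film equation for $n\geq\frac{87}{38}$}, arXiv:2612.22845.

\bibitem{JKO} R. Jordan, D. Kinderlehrer and F. Otto, \emph{The variational formulation of the Fokker--Planck equation}, SIAM J. Math. Anal. 29 (1998), 1--17.

\bibitem{JM06} A. J\"ungel and D. Matthes, \emph{An algorithmic construction of entropies in higher-order nonlinear PDEs}, Nonlinearity 19 (2006), 633--659.

\bibitem{JM08} A. J\"ungel and D. Matthes, \emph{The Derrida--Lebowitz--Speer--Spohn equation: existence, nonuniqueness, and decay rates of the solutions}, SIAM J. Math. Anal. 39 (2008), 1996--2015.

\bibitem{JP} A. J\"ungel and R. Pinnau, \emph{Global nonnegative solutions of a nonlinear fourth-order parabolic equation for quantum systems}, SIAM J. Math. Anal. 32 (2000), 760--777.

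\bibitem{LMZ} D. Loibl, D. Matthes and J. Zinsl, \emph{Existence of weak solutions to a class of fourth order partial differential equations with Wasserstein gradient structure}, Potential Anal. 45 (2016), 755--776.

\bibitem{MM} C. Mantegazza and L. Martinazzi, \emph{A note on quasilinear parabolic equations on manifolds}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 11 (2012), 857--874.

\bibitem{MMS} D. Matthes, R. J. McCann and G. Savar\'e, \emph{A family of nonlinear fourth order equations of gradient flow type}, Comm. Partial Differential Equations 34 (2009), 1352--1397.

\bibitem{SP} G. Schimperna and I. Paw\l ow, \emph{A Cahn--Hilliard equation with singular diffusion}, J. Differential Equations 254 (2013), 779--803.

\end{thebibliography}

\end{document}
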